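\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{cond}{Condition}
\newtheorem{rem}{Remark}
\def\Pr{\operatorname{Pr}}
\def\R{\mathbb{R}}
\def\cX{\mathcal{X}}
\def\cZ{\mathcal{Z}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}

\title{Rigidity and Existence of Quantile Residual Lifetime Regression Models for Univariate and Multivariate Failure Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantile residual lifetime (QRL) regression is used to describe how covariate effects on remaining life change with the landmark time and the quantile level. The fits at different landmarks must all describe one survival distribution, and we determine when they can. For the marginal log-linear model with a relevant continuous covariate, validity at just two landmarks forces the residual lifetime to be exponential over their common range. If the hazard is monotone in that covariate, validity at just two quantile levels forces its coefficient to be constant. With continuously evolving markers, a model that is correct given the observed history cannot have slopes that depend on the level. If it holds at all landmarks and levels, the predicted quantile is a killed squared Bessel process and the residual lifetime is a scaled beta to gamma ratio, or a limiting case of these. For arbitrary marker paths, the models with a fixed error distribution are exactly those generated by positive self-similar Markov processes. Multivariate failure times offer a remedy. When the whole cluster is required to be event-free at the landmark, one explicit inequality is necessary and sufficient for existence, and it permits effects that vary with both landmark and level in clusters of size two.
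\end{abstract}

\section{Introduction}

A patient who has remained free of disease up to some follow-up time, called a landmark, wants to know how much disease-free time is left. In cohorts such as the Framingham heart study, this question is asked repeatedly, for several correlated endpoints, and in relation to continuous risk factors such as blood pressure. Quantiles of the remaining time are natural summaries, since they are easy to explain and can be estimated under censoring.

Quantile residual lifetime (QRL) regression takes the logarithm of such a quantile to be linear in the covariates. Jung et al.\ (2009) and Kim et al.\ (2012) developed inference at a fixed landmark, Ma and Wei (2012) treated the coefficients as functions of the landmark, and Li et al.\ (2016) allowed longitudinal markers; see also Jeong (2014). Yu, Xiang and Jeong (2025) extended the method to multivariate failure times through a marginal model. A main attraction of the approach is that effects may change with the landmark $t$ and the level $\tau$, so analyses report coefficients along both directions. The accompanying theory assumes that the model is correct at each reported $(t,\tau)$. It is therefore important to know which distributions, if any, satisfy these assumptions together.

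Earlier work on this question falls into three groups. The first has no covariates. One QRL function determines a distribution only up to a periodic factor (Gupta and Langford, 1984), whereas two suitably chosen ones determine it completely (Song and Cho, 1995; Lin, 2009). The second starts from the requirement of Jewell and Nielsen (1993) that predictions made at different times obey the law of iterated expectations. Landmark models are known to violate it in general (van Houwelingen, 2007; Suresh et al., 2017), and Sperrin and Buchan (2013) found a related incoherence when age is a covariate. Sandqvist (2026) restores the requirement asymptotically by abandoning a rigid regression form. The third group constructs joint laws under which a landmark model holds given the time-varying predictors recorded at the landmark (Zhu et al., 2019; Li et al., 2023). To our knowledge, none of this work identifies the distributions that satisfy QRL regression.

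In this paper we identify them. With baseline covariates, the model is essentially unrestricted at one landmark or at one level. A second landmark or a second level reduces it to exponential regression (Theorems 1 and 2). Thus the marginal model cannot describe the varying effects for which it is usually chosen. With time-dependent covariates, the solutions having a fixed error distribution are precisely the self-similar Markov processes of Lamperti (1972) (Theorem 3). If the covariates have continuous paths, the slopes cannot vary with the level, and the fully flexible model collapses to a three-parameter family (Theorem 4). Finally, we show that multivariate data allow a version of the model that escapes these restrictions, and we give its exact existence criterion (Theorem 5).

Section 2 sets out the models. Section 3 states the conditions and the main results. Section 4 examines their sharpness through exact examples, and Section 5 revisits the Framingham analysis. Section 6 discusses consequences and limitations. All theorems are proved in the Appendix.

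\section{Methodology}

\subsection{Marginal QRL regression with baseline covariates}

Let $T_1,\ldots,T_m$ be the failure times in a cluster. The marginal model concerns one member at a time, so we write $T$ for a generic failure time and $x$ for its covariate vector, whose first entry is one. Results for this model hold for every $m\ge1$ and every dependence structure.

We index the level $\tau\in(0,1)$ by $c=-\log(1-\tau)\in(0,\infty)$. If $\Lambda(\cdot\,|\,x)$ is the cumulative hazard, the $\tau$-th quantile $q(t,c\,|\,x)$ of $T-t$ given $T>t$ and $x$ solves
\begin{equation}\label{eq:abel}
\Lambda\{t+q(t,c\,|\,x)\,|\,x\}=\Lambda(t\,|\,x)+c .
\end{equation}
We say that the model holds at $(t,c)$ on a covariate set $\cX$ if, for some vector $\alpha(t,c)$,
\begin{equation}\label{eq:model}
\log q(t,c\,|\,x)=x^T\alpha(t,c)\qquad\text{for all }x\in\cX .
\end{equation}
Exponential regression, with hazard $\exp(-x^T\beta)$, gives $q(t,c\,|\,x)=c\exp(x^T\beta)$. It satisfies \eqref{eq:model} everywhere, with slopes that depend on neither $t$ nor $c$.

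\begin{rem}\label{rem:one}
At a single landmark, any $\alpha(c)$ for which $x^T\alpha(\cdot)$ increases continuously from $-\infty$ to $\infty$ defines a distribution. At a single level $c$, any $\alpha(t)$ for which $\phi(t)=t+\exp\{x^T\alpha(t)\}$ is continuous and strictly increasing is also attainable. As in Gupta and Langford (1984), let $\Lambda$ rise from $0$ to $c$ on $[0,\phi(0)]$ and extend it by $\Lambda\circ\phi=\Lambda+c$. The iterates of $\phi$ tend to infinity because $\phi$ has no fixed point.
\end{rem}

\subsection{Time-dependent covariates}

Let $(\cF_t)$ be a complete right-continuous filtration describing the observed history. Let $T$ be a stopping time with $0<T<\infty$, and let $X_t\in\R^p$ be an adapted covariate process. Writing the intercept separately, the model is
\begin{equation}\label{eq:dyn}
\Pr\{T-t>e^{\ell(t,c,X_t)}\mid\cF_t\}=e^{-c}\ \text{ on }\{T>t\},\qquad \ell(t,c,x)=a(t,c)+x^Tb(t,c).
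\end{equation}
The vector $X_t$ may contain summaries of the past. Conditioning on $\cF_t$ says that the prediction is correct given everything observed so far, which is the setting of Jewell and Nielsen (1993).

\subsection{Event-free QRL regression and its estimation}

For multivariate data, being disease-free at the landmark can also mean that none of the events has occurred. Put $T_{\min}=\min_jT_j$, and let $\mathbf x=(x_1,\ldots,x_m)$ collect the baseline covariates. The event-free model is
\begin{equation}\label{eq:free}
\Pr\{T_j-t>q_j(t,c)\mid T_{\min}>t,\mathbf x\}=e^{-c},\qquad j=1,\ldots,m,
\end{equation}
with $\log q_j(t,c)=x_j^T\alpha_j(t,c)$. Without covariates, quantiles conditioned on joint survival were studied by Shafaei Noughabi and Kayid (2019).

The estimating function of Yu et al.\ (2025) adapts to \eqref{eq:free} by a change of risk set. Let $Y_j=\min(T_j,C_j)$ and $\Delta_j=I(T_j\le C_j)$. Suppose that the censoring times are independent of the failure times and covariates and have a continuous survival function $G$, positive on the range used. Suppose also that within a cluster they are either independent or all equal. Put $\pi=G(t)^m$ in the first case and $\pi=G(t)$ in the second. Given $\mathbf x$, the function
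\begin{equation}\label{eq:ee}
x_j\,I\Big(\min_kY_k>t\Big)\left[\frac{\Delta_j\,G(t)}{G(Y_j)}\,I\{Y_j\le t+e^{x_j^T\alpha}\}-\tau\right]
\end{equation}
has expectation $\pi x_j[\Pr\{T_{\min}>t,\,T_j\le t+e^{x_j^T\alpha}\mid\mathbf x\}-\tau\Pr(T_{\min}>t\mid\mathbf x)]$. This vanishes at $\alpha=\alpha_j(t,c)$.

\section{Rigidity and Existence}

\subsection{Baseline covariates}

We use the following conditions.

\begin{cond}\label{c1}
$\cX=\{(1,z,w^T)^T:z\in\cZ,\ w\in\mathcal W\}$, where $\cZ$ is an open interval and $\mathcal W$ is any nonempty set.
\end{cond}

\begin{cond}\label{c2}
For each $x\in\cX$, $\Lambda(\cdot\,|\,x)$ is a continuous, strictly increasing map of $[0,\infty)$ onto itself.
\end{cond}

\begin{cond}\label{c3}
For each $x\in\cX$, $\Lambda(\cdot\,|\,x)$ has a continuous positive derivative $\lambda(\cdot\,|\,x)$ on $(0,\infty)$. For each $w$, the hazard $\lambda(y\,|\,x)$ is strictly increasing in $z$ for every $y>0$, or strictly decreasing in $z$ for every $y>0$.
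\end{cond}

Condition \ref{c1} asks for one continuous covariate. The interval may be arbitrarily short, and the other covariates may be discrete or held fixed. Condition \ref{c2} makes the quantiles unique and does not require a density. Condition \ref{c3}, used only in Theorem \ref{t2}, says that $z$ is a risk factor or a protective factor.

\begin{thm}\label{t1}
(Two landmarks.) Assume Conditions \ref{c1}--\ref{c2}. Let $0\le t_0<t_1$ and $\bar c_0,\bar c_1\in(0,\infty]$ satisfy
\begin{equation}\label{eq:overlap}
\bar c_1+\Lambda(t_1\,|\,x)-\Lambda(t_0\,|\,x)\le\bar c_0\qquad\text{for all }x\in\cX .
\end{equation}
Suppose that model \eqref{eq:model} holds at $(t_k,c)$ for all $0<c<\bar c_k$, $k=0,1$. Then either the coefficient of $z$ in $\alpha(t_1,c)$ is zero for all $c<\bar c_1$, or there is a vector $\beta$ such that
\[
q(t_1,c\,|\,x)=c\exp(x^T\beta)\qquad\text{for all }c<\bar c_1,\ x\in\cX .
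\]
\end{thm}

Inequality \eqref{eq:overlap} says that the earlier fit reaches at least as far in time as the later one. Finite $\bar c_k$ cover the usual situation in which censoring hides the upper quantiles. For $t_0=0$ and $\bar c_0=\bar c_1=\infty$, the theorem concerns the global log-linear quantile model of Portnoy (2003) and Peng and Huang (2008). If that model remains true among the survivors at one later time, their remaining life is exponential or does not depend on $z$.

\begin{thm}\label{t2}
(Two levels.) Assume Conditions \ref{c1}--\ref{c3}. Let $0<c_1<c_2$, and suppose that model \eqref{eq:model} holds at $(t,c_1)$ and $(t,c_2)$ for all $t\ge0$. Then the coefficient of $z$ is the same constant at both levels and at all landmarks. Moreover, there is a vector $\beta$ such that
\[
q(t,c_k\,|\,x)=c_k\exp(x^T\beta)\qquad\text{for }k=1,2,\ x\in\cX,\ t\ge q(0,c_1\,|\,x).
\]
If $c_2/c_1$ is irrational, as it is for $\tau=0.25$ and $\tau=0.5$, then $\lambda(y\,|\,x)=\exp(-x^T\beta)$ for all $y\ge q(0,c_1\,|\,x)$.
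\end{thm}

By Remark \ref{rem:one}, the number two is the smallest possible in both theorems. The difficulty in proving them is that unknown coefficient functions are composed with one another, while the covariate ranges only over a short interval. We first show that the functional equations force these functions to be real analytic. For Theorem \ref{t1} this starts with smoothing by integration, a standard device for functional equations (J\'arai, 2005). We then combine the transcendence theorem of Ax (1971) with a dimension count of the kind used in the model theory of exponential fields. For Theorem \ref{t2} we continue the equation analytically in the covariate.

\subsection{Time-dependent covariates}

Let $\xi$ be a L\'evy process started at zero and killed at an independent exponential time $\zeta$ of rate $\kappa\ge0$, with $\zeta=\infty$ if $\kappa=0$. Its exponential functional is $\cI=\int_0^\zeta e^{\xi_s}ds$. The \emph{Lamperti process} of $\xi$ started at $r>0$ takes the value $re^{\xi_s}$ at time $r\int_0^se^{\xi_u}du$ for $s<\zeta$, and is zero from time $r\cI$ onward. Bertoin and Yor (2005) survey these objects.

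The next theorem allows an arbitrary history, including the failures of other cluster members. It covers model \eqref{eq:dyn} with $\ell(t,c,x)=a_1(t)+a_2(c)+x^Tb(t)$, on taking $R_t=\exp\{a_1(t)+X_t^Tb(t)\}$.

\begin{thm}\label{t3}
(Fixed error distribution.) Let $R$ be an adapted right-continuous process, positive on $[0,T)$ and zero afterwards. Let $\nu$ be a continuous distribution on $(0,\infty)$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $t\ge0$, the conditional law of $(T-t)/R_t$ given $\cF_t$ is $\nu$ on $\{T>t\}$.
\item[(ii)] $R$ is a Markov process with respect to $(\cF_t)$, with the transition function of a Lamperti process whose exponential functional has law $\nu$.
\end{enumerate}
In this case $\nu$ determines the transition function of $R$.
\end{thm}

That (ii) implies (i) is classical. The converse shows that a regression model for the outcome alone dictates the entire dynamics of the risk score. Related uniqueness results for exponential functionals are given by Behme and Lindner (2015).

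We now let all coefficients depend on both arguments, for $t\in[0,L)$ and $c$ in an open interval $J\subset(0,\infty)$.

\begin{cond}\label{c4}
There are stopping times $\sigma_n\uparrow T$ such that $X$ stopped at $\sigma_n$ is a continuous semimartingale. For every $t<L$, the law of $X_t$ on $\{T>t\}$ has a nonzero absolutely continuous part.
\end{cond}

\begin{cond}\label{c5}
The functions $a$ and $b$ are $C^4$ on $[0,L)\times J$. Before $T$, the process $X$ stays in an open set $\mathcal U$, and $\partial_c\ell>0$ on $[0,L)\times J\times\mathcal U$.
\end{cond}

Condition \ref{c4} admits continuous baseline covariates, smooth random trajectories and diffusions. No Markov property or failure intensity is assumed. Discrete baseline covariates are handled by working within strata. Condition \ref{c5} rules out quantile crossing.

\begin{thm}\label{t4}
(Continuous markers.) Assume Conditions \ref{c4}--\ref{c5}, and let model \eqref{eq:dyn} hold on $[0,L)\times J$.
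\begin{enumerate}
\item[(a)] The slope $b(t,c)=b(t)$ does not depend on $c$.
\item[(b)] Suppose also that $L=\infty$ and $J=(0,\infty)$, and that for every $t$ we have $b(t)\ne0$ and $a(t,\cdot)$ has range $\R$. Put $R_t=I(T>t)\exp\{\ell(t,1,X_t)\}$. Then $R$ is the Lamperti process of $\xi_s=\sigma W_s+\mu s$ killed at rate $\kappa$, for a Brownian motion $W$ and constants $\sigma\ge0$, $\mu$ and $\kappa\ge0$. Given $\cF_t$ and $T>t$, the residual lifetime is distributed as $R_t\cI$.
\end{enumerate}
In (b), if $\sigma=0$, then $\cI$ is exponential or Pareto of the second kind. If $\sigma>0$, then
\begin{equation}\label{eq:yor}
\cI\overset{d}{=}\frac{2}{\sigma^2}\,\frac{\operatorname{Beta}(1,-\theta_1)}{\operatorname{Gamma}(\theta_2)},
\end{equation}
where $\theta_1\le0<\theta_2$ are the roots of $\sigma^2\theta^2/2+\mu\theta-\kappa$, the two variables are independent, and $\operatorname{Beta}(1,0)=1$. Conversely, each of these processes satisfies \eqref{eq:dyn} with $X_t=\log R_t$.
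\end{thm}

In (b), the predicted quantile is a diffusion with drift $\mu+\sigma^2/2$ and variance rate $\sigma^2R_t$, and failure occurs with intensity $\kappa/R_t$ or when $R$ reaches zero. For $\sigma>0$ this is a scaled squared Bessel process with killing. Identity \eqref{eq:yor} for Brownian motion is due to Dufresne (1990) when $\kappa=0$ and to Yor (1992) when $\kappa>0$. Our proof begins with a drift restriction, in the manner of the consistency theory for interest rate curves (Bj\"ork and Christensen, 1999; Filipovi\'c, 1999).

\subsection{Existence of the event-free model}

Fix $\mathbf x$ and a finite $L>0$. The functions $q_j$ in the next result need not be log-linear.

\begin{cond}\label{c6}
Each $q_j$ is $C^2$ on $[0,L]\times[0,\infty)$, with $q_j(t,0)=0$, $\partial_cq_j>0$ and $q_j(t,\infty)=\infty$.
\end{cond}

Define $\rho_j(t,c)=\{1+\partial_tq_j(t,c)\}/\partial_cq_j(t,c)$. Then $\rho_j(t,0)$ is the hazard of member $j$ at time $t$ in an event-free cluster.

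\begin{thm}\label{t5}
(Existence criterion.) Under Condition \ref{c6}, there are positive failure times $T_1,\ldots,T_m$ with $\Pr(T_{\min}>L\mid\mathbf x)>0$ that satisfy \eqref{eq:free} for all $t\in[0,L]$ and $c>0$ if and only if
\begin{equation}\label{eq:crit}
\rho_j(t,c)-\partial_c\rho_j(t,c)\le\sum_{k=1}^m\rho_k(t,0)\qquad\text{for all }j,\ t\in[0,L],\ c\ge0 .
\end{equation}
\end{thm}

The joint law is built forward from the first failure, as in the hazard construction of Shaked and Shanthikumar (1987). The terms with $k\ne j$ in \eqref{eq:crit} provide slack that the marginal model lacks.

\begin{cor}\label{cor}
Let the covariates range over a compact set. Let $\delta_j$ be vector-valued $C^2$ functions on $[0,L]\times[0,\infty)$ with compact support, and put
\[
q_j(t,c)=c\exp[x_j^T\{\beta_j+\epsilon\,\delta_j(t,c)\}].
\]
\begin{enumerate}
\item[(a)] If $m\ge2$, the event-free model exists for all sufficiently small $|\epsilon|$.
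\item[(b)] Suppose that all members share their covariates and coefficients, and that $\partial_cq>0$. For any such $\epsilon$, the model exists if and only if $m\ge m^*$, where
\[
m^*=\sup_{x,t,c}\frac{\rho(t,c)-\partial_c\rho(t,c)}{\rho(t,0)}<\infty .
\]
\end{enumerate}
\end{cor}

Thus every smooth pattern of variation over the fitted landmarks and levels is possible in pairs, at small amplitude. With cluster-level covariates, every noncrossing amplitude is possible in large enough clusters.

\section{Analytical studies}

The eight simulation designs of Yu et al.\ (2025) agree with Theorem \ref{t1}. Their Scenarios 1, 2, 5, 6 and 8 have a relevant continuous covariate and exponential margins. Scenario 3 has nonexponential margins and a zero slope. Scenarios 4 and 7, the only ones with varying effects, have a single binary covariate, for which \eqref{eq:model} is no restriction. Theorem \ref{t1} explains why no design combines a varying effect with a continuous covariate. The following exact examples show the role of our assumptions.

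\textbf{Example 1.} The failure of linearity can be large. For the Weibull model $\Lambda(y\,|\,z)=(ye^{-\beta z})^2$, model \eqref{eq:model} holds at $t=0$. At $t>0$,
\[
\partial_z\log q(t,c\,|\,z)=\beta\left\{1+\frac{t}{(t^2+ce^{2\beta z})^{1/2}}\right\},
\]
which ranges between $\beta$ and $2\beta$ as $z$ varies.

\textbf{Example 2.} An initial period must be excluded from the exponential conclusion of Theorem \ref{t2}. Take bounded covariates and $\lambda(y\,|\,x)=e^{-x^T\beta}+\psi(y)$, where $\psi\ge0$ is continuous, has integral at most $c_1/2$, and is supported close enough to zero. Then $q(t,c_k\,|\,x)=(c_k-\int_t^\infty\psi)e^{x^T\beta}$ for all $t\ge0$.

\textbf{Example 3.} Path continuity is needed in Theorem \ref{t4}(a). Let $V_0$ be uniform on $(1,2)$, and given $V_0$ let $T$ have density proportional to $1/y$ on $(V_0,2)$. Given $T=y$, let a marker $V$ jump at time $s<1$ into $dv\subset(V_{s-},y)$ at rate $(v-s)^{-2}dv$. The total jump rate is $(V_{s-}-s)^{-1}-(y-s)^{-1}$. As a function of $y$, the likelihood of the marker path up to $t<1$ is therefore proportional to $I(y>V_t)\,y/(y-t)$. Given that path, $T$ has density proportional to $1/(y-t)$ on $(V_t,2)$. With $X_t=\log\{(V_t-t)/(2-t)\}$, the $\tau$-th quantile of $\log(T-t)$ is $\log(2-t)+(1-\tau)X_t$.

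\textbf{Example 4.} The event-free model allows substantial variation in pairs. Let $z\in[0,1]$ be a cluster-level covariate, and take
\[
\log q_j(t,c)=\log c+\beta_0+\{\beta_1+0.4(1-\tau)\}z,\qquad j=1,2 .
\]
With $k=0.4z$, differentiation gives
\[
\frac{\rho-\partial_c\rho}{\rho(t,0)}=e^{k(1-e^{-c})}\cdot\frac{1}{1-kce^{-c}}\cdot\left\{1-ke^{-c}+\frac{k(c-1)e^{-c}}{1-kce^{-c}}\right\}.
\]
Since $ce^{-c}\le e^{-1}$ and $(c-1)e^{-c}\le e^{-2}$, this is at most $1.5\times1.18\times1.07<2$. Theorem \ref{t5} gives a bivariate distribution with these quantiles on any interval $[0,L]$. By Theorem \ref{t1}, the same formula cannot hold marginally even at two landmarks.

\section{An illustrative example}

Yu et al.\ (2025, Table 5) fitted the marginal model to Framingham data at landmarks that include 0 and 1200 days. They regard levels up to $0.4$ as estimable. Consider a male nonsmoker with body mass index 25, cholesterol 220 mg/dL and systolic blood pressure near 120 mmHg. Their baseline coefficients put his $0.1$-quantile at about 2300 days. According to the fit, his probability of passing day 1200 without the event thus exceeds $0.9$. Since $(2/3)\times0.9=0.6$, inequality \eqref{eq:overlap} then holds with upper levels $0.4$ at baseline and $1/3$ at day 1200.

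If the model were correct on these two ranges, Theorem \ref{t1} would make the blood pressure coefficient at day 1200 the same at $\tau=0.1$, $0.2$ and $0.3$. The reported estimates are $-0.046$, $-0.034$ and $-0.022$, with cluster-robust standard errors $0.004$, $0.004$ and $0.005$. The outer two differ by $0.024$, and the standard error of that difference is at most $0.009$ whatever their correlation. This comparison uses rounded figures and was chosen after seeing the table, so it is not a formal test. It does show that such a trend is evidence against the simultaneous validity of the fitted models.

\section{Discussion}

With a relevant continuous baseline covariate, marginal QRL coefficient curves that vary over landmarks and levels should be read as a collection of linear approximations. Their targets can depend on the covariate distribution, and inference about them should allow for misspecification. When several events are recorded, the event-free model is an alternative that can be exactly true. It answers the question of a subject who is free of all the diseases, its estimating function \eqref{eq:ee} needs only a change of risk set, and a smooth fitted surface can be checked against \eqref{eq:crit}.

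The results have limits. They concern exact validity under the logarithmic link, and they give no general bound on the approximation error. They do not apply when the model is assumed only at finitely many pairs $(t,\tau)$. Theorems \ref{t3} and \ref{t4} require correctness given the history, so they do not conflict with constructions that condition only on current predictor values. Finally, Example 3 shows that jumping markers can support level-dependent slopes, and we have not classified those models.

\begin{thebibliography}{99}\small
\bibitem{ax} Ax, J. (1971). On Schanuel's conjectures. \emph{Ann. of Math.} 93, 252--268.
\bibitem{bl} Behme, A. and Lindner, A. (2015). On exponential functionals of L\'evy processes. \emph{J. Theoret. Probab.} 28, 681--720.
\bibitem{by} Bertoin, J. and Yor, M. (2005). Exponential functionals of L\'evy processes. \emph{Probab. Surv.} 2, 191--212.
\bibitem{bc} Bj\"ork, T. and Christensen, B. J. (1999). Interest rate dynamics and consistent forward rate curves. \emph{Math. Finance} 9, 323--348.
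\bibitem{du} Dufresne, D. (1990). The distribution of a perpetuity, with applications to risk theory and pension funding. \emph{Scand. Actuar. J.}, 39--79.
\bibitem{fi} Filipovi\'c, D. (1999). A note on the Nelson--Siegel family. \emph{Math. Finance} 9, 349--359.
\bibitem{gl} Gupta, R. C. and Langford, E. S. (1984). On the determination of a distribution by its median residual life function: a functional equation. \emph{J. Appl. Probab.} 21, 120--128.
\bibitem{ja} J\'arai, A. (2005). \emph{Regularity Properties of Functional Equations in Several Variables}. Springer.
\bibitem{je} Jeong, J.-H. (2014). \emph{Statistical Inference on Residual Life}. Springer.
\bibitem{jn} Jewell, N. P. and Nielsen, J. P. (1993). A framework for consistent prediction rules based on markers. \emph{Biometrika} 80, 153--164.
\bibitem{jjb} Jung, S.-H., Jeong, J.-H. and Bandos, H. (2009). Regression on quantile residual life. \emph{Biometrics} 65, 1203--1212.
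\bibitem{kzj} Kim, M.-O., Zhou, M. and Jeong, J.-H. (2012). Censored quantile regression for residual lifetimes. \emph{Lifetime Data Anal.} 18, 177--194.
\bibitem{ky} Kyprianou, A. E. (2014). \emph{Fluctuations of L\'evy Processes with Applications}, 2nd ed. Springer.
\bibitem{la} Lamperti, J. (1972). Semi-stable Markov processes. I. \emph{Z. Wahrsch. Verw. Gebiete} 22, 205--225.
\bibitem{lhc} Li, R., Huang, X. and Cortes, J. (2016). Quantile residual life regression with longitudinal biomarker measurements for dynamic prediction. \emph{J. R. Stat. Soc. C} 65, 755--773.
\bibitem{lla} Li, W., Li, L. and Astor, B. C. (2023). A comparison of two approaches to dynamic prediction: joint modeling and landmark modeling. \emph{Stat. Med.} 42, 2101--2115.
\bibitem{li} Lin, G. D. (2009). On the characterization of life distributions by percentile residual life functions. \emph{Sankhy\=a A} 71, 64--72.
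\bibitem{mw} Ma, Y. and Wei, Y. (2012). Analysis on censored quantile residual life model via spline smoothing. \emph{Statist. Sinica} 22, 47--68.
\bibitem{ph} Peng, L. and Huang, Y. (2008). Survival analysis with quantile regression models. \emph{J. Amer. Statist. Assoc.} 103, 637--649.
\bibitem{po} Portnoy, S. (2003). Censored regression quantiles. \emph{J. Amer. Statist. Assoc.} 98, 1001--1012.
\bibitem{sa} Sandqvist, O. L. (2026). Event history analysis with time-dependent covariates via landmarking supermodels and boosted trees. arXiv:2601.17605.
\bibitem{sk} Shafaei Noughabi, M. and Kayid, M. (2019). Bivariate quantile residual life: a characterization theorem and statistical properties. \emph{Statist. Papers} 60, 2001--2012.
\bibitem{ss} Shaked, M. and Shanthikumar, J. G. (1987). The multivariate hazard construction. \emph{Stochastic Process. Appl.} 24, 241--258.
\bibitem{sc} Song, J.-K. and Cho, G.-Y. (1995). A note on percentile residual life. \emph{Sankhy\=a A} 57, 333--335.
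\bibitem{sb} Sperrin, M. and Buchan, I. (2013). Modelling time to event with observations made at arbitrary times. \emph{Stat. Med.} 32, 99--109.
\bibitem{su} Suresh, K., Taylor, J. M. G., Spratt, D. E., Daignault, S. and Tsodikov, A. (2017). Comparison of joint modeling and landmarking for dynamic prediction under an illness-death model. \emph{Biom. J.} 59, 1277--1300.
\bibitem{vh} van Houwelingen, H. C. (2007). Dynamic prediction by landmarking in event history analysis. \emph{Scand. J. Stat.} 34, 70--85.
\bibitem{yo} Yor, M. (1992). Sur les lois des fonctionnelles exponentielles du mouvement brownien, consid\'er\'ees en certains instants al\'eatoires. \emph{C. R. Acad. Sci. Paris S\'er. I} 314, 951--956.
\bibitem{yxj} Yu, T., Xiang, L. and Jeong, J.-H. (2025). Quantile residual lifetime regression for multivariate failure time data. arXiv:2503.00716; \emph{Statist. Sinica}, doi:10.5705/ss.202024.0369.
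\bibitem{zlh} Zhu, Y., Li, L. and Huang, X. (2019). Landmark linear transformation model for dynamic prediction with application to a longitudinal cohort study of chronic disease. \emph{J. R. Stat. Soc. C} 68, 771--791.
\end{thebibliography}

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section{Technical Proofs}

Analytic means real analytic unless a complex domain is specified. We use the analyticity of solutions of analytic ordinary differential equations, and the following known results.

\begin{enumerate}
\item[(E)] \emph{Independence of exponentials.} Let $b_1,\ldots,b_n\in\R^p$ be distinct and let $P_1,\ldots,P_n$ be polynomials. If $\sum_iP_i(x)e^{b_i^Tx}$ vanishes on a set of positive Lebesgue measure, then every $P_i$ is zero.
\item[(A)] \emph{Ax (1971, Theorem 3).} Let $f_1,\ldots,f_n$ be analytic on an interval, with derivatives that are linearly independent over $\mathbb Q$. Then the field $\R(f_1,\ldots,f_n,e^{f_1},\ldots,e^{f_n})$ has transcendence degree at least $n+1$ over $\R$.
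\item[(L)] \emph{Lamperti (1972); see Kyprianou (2014, Theorem 13.1).} Suppose that a Feller transition function on $[0,\infty)$ has $0$ as an absorbing state and satisfies $P_{ks}(kr,kB)=P_s(r,B)$ for all $k>0$. Then it is the transition function of the Lamperti process of a possibly killed L\'evy process.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t1}]
Fix $w$ and write $\log q(t_k,c\,|\,x)=\ell_k(c,z)=a_k(c)+zb_k(c)$. The function $b_k$ does not depend on $w$. By Condition \ref{c2}, $a_k$ and $b_k$ are continuous, and for $z\in\cZ$ the function $\ell_k(\cdot,z)$ is strictly increasing with limit $-\infty$ at zero.

Put $d=t_1-t_0$, $J=(0,\bar c_1)$ and $g(z)=\Lambda(t_1\,|\,x)-\Lambda(t_0\,|\,x)$. The function $g$ is continuous, being the solution of $\ell_0\{g(z),z\}=\log d$. By \eqref{eq:abel} and \eqref{eq:overlap},
\begin{equation}\label{a1}
\ell_0\{c+g(z),z\}=F(c,z):=\log\{d+e^{\ell_1(c,z)}\},\qquad c\in J,\ z\in\cZ .
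\end{equation}
Assume that $b_1$ is not identically zero on $J$. We show that $b_1(c)$ and $a_1(c)-\log c$ are constant. Doing this for each $w$ shows that $x^T\alpha(t_1,c)-\log c$ is free of $c$ on $\cX$, which is the assertion. A prime on $\ell_k$ denotes the derivative in its first argument.

\emph{Step 1: smoothness.} Take a nonzero smooth $\varphi\ge0$ with compact support in $J$. The function $H(r,z)=\int\ell_0(s,z)\varphi(s-r)\,ds$ is smooth near the graph of $g$, and $\partial_rH=\int\varphi(s-r)\,\ell_0(ds,z)>0$. By \eqref{a1}, $H\{g(z),z\}=\int F(c,z)\varphi(c)\,dc$, which is smooth in $z$. The implicit function theorem shows that $g$ is smooth.

If $g$ were constant, $F(c,\cdot)$ would be affine, whereas it is strictly convex when $b_1(c)\ne0$. We may therefore shrink $\cZ$ so that $g'\ne0$ on it. This does not affect the claim about $a_1$ and $b_1$. Let $\gamma=g^{-1}$, $J_0=J+g(\cZ)$ and $\Omega=\{(s,c):c\in J,\ s-c\in g(\cZ)\}$. On $\Omega$ we put $z=\gamma(s-c)$ and
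\[
y=e^{\ell_0(s,z)}=d+e^{\ell_1(c,z)} .
\]
For fixed $c$, the function $a_0(s)+\gamma(s-c)b_0(s)=F\{c,\gamma(s-c)\}$ is smooth in $s$. Using two values of $c$, we see that $a_0$ and $b_0$ are smooth on $J_0$. Then \eqref{a1} at two values of $z$ shows that $a_1$ and $b_1$ are smooth on $J$. Differentiating \eqref{a1} gives
\begin{align}
\ell_0'(s,z)&=\partial_cF(c,z)=(1-d/y)\,\ell_1'(c,z),\label{a2}\\
\ell_0'(s,z)\,g'(z)&=\partial_zF(c,z)-b_0(s)=(1-d/y)\,b_1(c)-b_0(s).\label{a3}
\end{align}

Each $\ell_k'$ is affine in $z$ and nonnegative on the open interval $\cZ$. If it vanishes at one $z\in\cZ$, it therefore vanishes at all $z$. Suppose that $\ell_0'(s,\cdot)\equiv0$ for some $s\in J_0$. Then \eqref{a2} gives $\ell_1'(c,\cdot)\equiv0$ for an interval of values of $c$, contradicting strict monotonicity. Hence $\ell_0'>0$ and $\ell_1'>0$.

\emph{Step 2: analyticity.} Fix $s_0\in J_0$ and distinct $c_1,c_2$ with $(s_0,c_i)\in\Omega$. Near $s_0$, the function $z_i(s)=\gamma(s-c_i)$ solves $a_0+z_ib_0=F(c_i,z_i)$. The function $F(c_i,\cdot)$ is analytic, and $\partial_zF-b_0\ne0$ by \eqref{a3}. Thus $z_i$ is locally an analytic function of the pair $(a_0,b_0)$. By \eqref{a2},
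\[
a_0'+z_ib_0'=\partial_cF(c_i,z_i),\qquad i=1,2 .
\]
Since $z_1\ne z_2$, this is an autonomous analytic differential equation for $(a_0,b_0)$. Hence $a_0$, $b_0$ and the $z_i$ are analytic. It follows that $\gamma$ and $g$ are analytic, and by \eqref{a1} so are $a_1$ and $b_1$. In particular, $b_1$ does not vanish identically on any interval.

\emph{Step 3: $b_0$ is constant.} Take an open rectangle $U\times C\subset\Omega$. On it define $f=\log y=\ell_0(s,z)$ and $h=\log(y-d)=\ell_1(c,z)$. Write $f_c$, $h_c$ and $z_c$ for the functions of $s\in U$ obtained by fixing $c$. Let $K=\R(a_0,b_0,a_0',b_0')$, a subfield of the meromorphic functions on $U$. By \eqref{a2}, $y=d\ell_1'/(\ell_1'-\ell_0')$, so
\[
f_c,\ h_c,\ e^{f_c},\ e^{h_c}\in K(z_c).
\]
For a finite set $E\subset C$, let $V_E$ be the $\mathbb Q$-span of $\{\partial_sf_c,\partial_sh_c:c\in E\}$. By (A),
\begin{equation}\label{a4}
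\dim_{\mathbb Q}V_E\le\operatorname{trdeg}_{\R}K(z_c:c\in E)\le4+|E| .
\end{equation}
We can thus choose $E$ to maximize $\dim V_E-|E|$. Adding any $c\in C\setminus E$ raises the dimension by at most one. So there are integers $(j,k)\ne(0,0)$ and $v\in V_E$ with $j\,\partial_sf_c+k\,\partial_sh_c=v$. There are only countably many triples $(j,k,v)$, so one triple serves for uncountably many $c$. By analyticity in $c$, it serves for all $c\in C$.

Hence $\partial_s\partial_c(jf+kh)=0$. Since $jf+kh=ja_0(s)+ka_1(c)+z\{jb_0(s)+kb_1(c)\}$, there are analytic functions $P$ and $Q$ with
\begin{equation}\label{a5}
z\,\{jb_0(s)+kb_1(c)\}=P(s)+Q(c)\qquad\text{on }U\times C .
\end{equation}
If the factor in braces is identically zero, then $j\ne0$ because $b_1\not\equiv0$, and so $b_0$ is constant on $U$.

Otherwise, shrink the rectangle so that this factor never vanishes. By \eqref{a5}, every $z_c$ lies in the single field $K(P)$. The first inequality in \eqref{a4} now gives $\dim V_E\le5$ for every finite $E$. All the functions $\partial_sf_c$ and $\partial_sh_c$ therefore belong to one countable set, and the same countability argument yields $\partial_s\partial_cf=\partial_s\partial_ch=0$. These equations read
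\[
y\,\partial_s\partial_cy=\partial_sy\,\partial_cy=(y-d)\,\partial_s\partial_cy ,
\]
so $\partial_sy\,\partial_cy=0$. But $\partial_sy=(y-d)b_1(c)\gamma'(s-c)$ and $\partial_cy=-yb_0(s)\gamma'(s-c)$. Thus $b_0(s)b_1(c)=0$ on the rectangle, and $b_0=0$ on $U$. In both cases, analyticity shows that $b_0$ equals a constant $b$ on $J_0$.

\emph{Step 4: conclusion.} The open interval $g(\cZ)$ is contained in $J_0$, and $a_0\{g(z)\}+bz=\log d$. If $b=0$, then $\ell_0(\cdot,z)=a_0$ is constant on $g(\cZ)$, which is impossible. So $b\ne0$. Equations \eqref{a2} and \eqref{a3} give
\[
g'(z)=\frac{b_1(c)-b-bd\,e^{-a_1(c)-zb_1(c)}}{a_1'(c)+zb_1'(c)},\qquad c\in J,\ z\in\cZ .
\]
Equate the right-hand side at a level where $b_1\ne0$ with its value at any other level, and clear denominators. By (E), $b_1$ takes the same value at the two levels. Thus $b_1$ is a nonzero constant. Comparing coefficients of $e^{-zb_1}$ then shows that $a_1'e^{a_1}$ is constant. Since $e^{a_1(c)}\to0$ as $c\to0$, the function $e^{a_1(c)}$ is proportional to $c$.
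\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Fix $w$. Replacing $z$ by $-z$ if necessary, assume that the hazard decreases in $z$. Write
\[
q_k(t,z)=q(t,c_k\,|\,x)=e^{\ell_k(t,z)},\qquad \ell_k=a_k(t)+zb_k(t),\qquad \phi_k=t+q_k .
\]
By \eqref{eq:abel} and Condition \ref{c3}, $a_k$ and $b_k$ are continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$. Also $b_k>0$, and $\partial_t\phi_k>0$ for $t>0$ and $z\in\cZ$. Dots denote time derivatives. The two orders of adding $c_1$ and $c_2$ to $\Lambda$ give
\begin{equation}\label{a6}
\phi_1\{\phi_2(t,z),z\}=\phi_2\{\phi_1(t,z),z\},\qquad t\ge0,\ z\in\cZ .
\end{equation}

\emph{Step 1: the coefficients are analytic for large $t$.} Let $\{i,j\}=\{1,2\}$, $u=\phi_i(t,z)$ and $v=\phi_j(t,z)$. Let $D=\partial_z-(\partial_z\phi_j/\partial_t\phi_j)\partial_t$ be differentiation in $z$ with $v$ held fixed. Equation \eqref{a6} says that $\phi_j(u,z)-v=q_i(v,z)$. Applying $D$ gives
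\begin{equation}\label{a7}
\{1+q_j(u,z)\dot\ell_j(u,z)\}\,Du+b_j(u)q_j(u,z)=b_i(v)q_i(v,z).
\end{equation}
For fixed $t$, the quantities $u$, $v$ and $Du$ are analytic in $z$, and $\partial_zu>0$. So for fixed $t$ we may regard $z=z_t(u)$, $v$ and $Du$ as analytic functions of $u$.

Fix $z^*\in\cZ$ and $t^*>0$, and put $u_0=\phi_i(t^*,z^*)$. Along the curve $u=u_0$, parametrized by $z$, we have $\int_{u_0}^v\lambda(y\,|\,x)\,dy=c_j-c_i\ne0$. By Condition \ref{c3}, $v$ is a one-to-one function of $z$ on this curve. Its derivative is $-(\partial_t\phi_j/\partial_t\phi_i)Du$. Hence the curve contains two points $(t',z')$ and $(t'',z'')$, arbitrarily close to $(t^*,z^*)$, with $z'\ne z''$ and $Du\ne0$ at both.

For $t=t'$ and $t=t''$, equation \eqref{a7} shows that $\dot a_j(u)+z_t(u)\dot b_j(u)$ is $C^1$ near $u_0$. So $a_j$ and $b_j$ are $C^2$ near $u_0$. All four coefficient functions are therefore $C^2$ on $(L_1,\infty)$, where $L_1=\phi_2(0,z^*)$.

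Now take $t^*,t',t''>L_1$. Since $\log\{\phi_j(u,z)-v\}=\ell_i(v,z)$ is annihilated by $D^2$,
\[
(\phi_j-v)\{\partial_t^2\phi_j\,(Du)^2+2\partial_t\partial_z\phi_j\,Du+\partial_z^2\phi_j+\partial_t\phi_j\,D^2u\}=(\partial_t\phi_j\,Du+\partial_z\phi_j)^2 ,
\]
where $\phi_j$ and its partial derivatives are evaluated at $(u,z)$. For fixed $t$, $D^2u$ is also analytic in $z$. Moreover $\phi_j-v>0$ and $\partial_t^2\phi_j=q_j(\ddot\ell_j+\dot\ell_j^2)$. For $t=t'$ and $t=t''$, the display thus expresses $\ddot a_j(u)+z_t(u)\ddot b_j(u)$ as an analytic function of $(u,a_j,b_j,\dot a_j,\dot b_j)$. These two equations form an analytic second-order system for $(a_j,b_j)$. All four functions are therefore analytic on $(L_2,\infty)$, where $L_2=\phi_2(L_1,z^*)$.

\emph{Step 2: continuation in the covariate.} Define $q_k=e^{\ell_k}$ for all real $z$. For $t>L_2$, equation \eqref{a6} becomes
\[
q_2(t+q_1,z)-q_2(t,z)=q_1(t+q_2,z)-q_1(t,z).
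\]
Both sides are analytic in $z\in\R$, because every time argument exceeds $L_2$. The identity therefore holds for all real $z$. As $z\to-\infty$, $q_1$ and $q_2$ tend to zero exponentially. Expanding in the time argument and dividing by $q_1q_2$, we obtain
\[
\dot\ell_2+\tfrac12q_1P_2=\dot\ell_1+\tfrac12q_2P_1+O\{|z|^3(q_1+q_2)^2\},\qquad P_k=\ddot\ell_k+\dot\ell_k^2 .
\]
The affine function $\dot\ell_2-\dot\ell_1$ of $z$ tends to zero, so it vanishes. This holds for all $t>L_2$, and hence $P_1=P_2=P$. As $\ell_2-\ell_1$ is a nonzero affine function of $z$, the ratio $|q_2-q_1|/(q_1+q_2)$ stays away from zero as $z\to-\infty$. So the polynomial $P$ in $z$ tends to zero, and it vanishes too.

The coefficient of $z^2$ in $P$ is $\dot b_k^2$, and $\partial_t^2q_k=q_kP$. Thus, for $t>L_2$,
\[
q_k(t,z)=r_ke^{b_kz}p(t),
\]
with positive constants $r_k,b_k$ and a common factor $p(t)=1$ or $p(t)=t+h$.

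Suppose that $p(t)=t+h$. Then $\phi_k+h=(t+h)(1+r_ke^{b_kz})$. Iterating \eqref{eq:abel} and using monotonicity of $\Lambda$, we get $\Lambda(y\,|\,x)/\log y\to c_k/\log(1+r_ke^{b_kz})$ as $y\to\infty$. Hence
\[
c_1\log(1+r_2e^{b_2z})=c_2\log(1+r_1e^{b_1z})
\]
on $\cZ$, and by analyticity on $\R$. Letting $z\to-\infty$ gives $b_1=b_2$, and letting $z\to\infty$ gives $c_1b_2=c_2b_1$. This is a contradiction. So $p=1$, and now $\Lambda(y\,|\,x)/y\to c_k/q_k$. It follows that $q_k(t,z)=c_kM(z)$ for $t>L_2$, where $M(z)=re^{bz}$ for constants $r,b>0$.

\emph{Step 3: propagation to earlier landmarks.} Let $L^*\ge0$ be the smallest number such that $q_k(t,\cdot)=c_kM$ for $k=1,2$ and all $t\ge L^*$. Call $t\ge0$ \emph{good} if $\phi_1(t,z)>L^*$ for some $z\in\cZ$. For good $t$, equation \eqref{a6} gives $q_2(t,z)=q_1(t,z)+(c_2-c_1)M(z)$ on an interval of $z$. By (E), $b_1(t)=b_2(t)=b$, and for some number $\delta(t)$,
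\begin{equation}\label{a8}
q_k(t,z)=\{c_k-\delta(t)\}M(z)\qquad\text{for }k=1,2\text{ and all }z .
\end{equation}

Suppose that $L^*>\phi_1(0,z_0)$ for some $z_0\in\cZ$, and choose $t$ with $\phi_1(t,z_0)=L^*$. This $t$ is good because $\phi_1$ increases strictly in $z$. For $z$ slightly below $z_0$, the point $u=\phi_1(t,z)$ is slightly below $L^*$ and is good, while $v=\phi_2(t,z)>L^*$. By \eqref{a6} and \eqref{a8},
\[
u+\{c_2-\delta(u)\}M(z)=v+c_1M(z),\qquad v-u=(c_2-c_1)M(z).
\]
So $\delta=0$ on a left neighborhood of $L^*$, contradicting the minimality of $L^*$. Hence $L^*\le\phi_1(0,z)=q(0,c_1\,|\,x)$ for all $z\in\cZ$. By strict monotonicity in $z$, every $t\ge0$ is then good, and the coefficient of $z$ is always $b$.

We have shown, for every $x\in\cX$, that $x^T\alpha(t,c_k)-\log c_k$ is free of $k$ and $t$ when $t\ge q(0,c_1\,|\,x)$. Its value is a pointwise limit of linear functions of $x$, so it has the form $x^T\beta$. Finally, $\Lambda(y\,|\,x)-y/M(z)$ is continuous on $[L^*,\infty)$ and has periods $c_1M(z)$ and $c_2M(z)$. It is constant if their ratio is irrational.
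\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Write $\bar\nu(u)=\nu(u,\infty)$. If (ii) holds, then on $\{T>t\}$ we have $\Pr(T>t+s\mid\cF_t)=\Pr(R_{t+s}>0\mid\cF_t)=\bar\nu(s/R_t)$, which is (i). Now assume (i).

\emph{Step 1: scale mixtures of $\nu$ are identifiable.} By right-continuity, there are $\delta,K>0$ with $\Pr(T>\delta,\ \sup_{t\le\delta}R_t\le K)\ge1/2$. For $0<h\le\delta$,
\[
1\ge\sum_{0\le k\le\delta/h}\Pr\{kh<T\le(k+1)h\}\ge\frac{\delta}{2h}\,\nu(0,h/K].
\]
So $\nu(0,u]=O(u)$ as $u\to0$. The function $\int u^\theta\nu(du)$ is therefore holomorphic on $-1<\operatorname{Re}\theta<0$ and continuous up to the imaginary axis. It equals one at $\theta=0$. By Schwarz reflection, it cannot vanish on an interval of that axis. Thus the Fourier transform of $\nu$ on the logarithmic scale is nonzero on a dense set, and multiplicative convolution with $\nu$ is injective on finite measures on $(0,\infty)$. Consequently, a probability measure $\pi$ on $[0,\infty)$ is determined by the function $u\mapsto\int\bar\nu(u/r)\,\pi(dr)$, $u>0$, where $\bar\nu(u/0)=0$.

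\emph{Step 2: the transition function.} Let $\mathcal H$ be the set of $h\ge0$ for which some probability measure $\pi_h$ on $[0,\infty)$ satisfies
\begin{equation}\label{a9}
\int\bar\nu(u/r)\,\pi_h(dr)=\bar\nu(h+u)\qquad\text{for all }u>0 .
\end{equation}
By Step 1, $\pi_h$ is unique. Let $h_n\in\mathcal H$ tend to $h$. The integrand extends continuously to $r\in[0,\infty]$, with value one at infinity. Any weak limit point of $\pi_{h_n}$ on $[0,\infty]$ therefore satisfies \eqref{a9}. Letting $u\to\infty$ shows that it has no mass at infinity. Hence $\mathcal H$ is closed and $h\mapsto\pi_h$ is weakly continuous.

On $\{T>t\}$, compute $\Pr(T>t+s+uR_t\mid\cF_t)$ directly, and then by first conditioning on $\cF_{t+s}$. This gives
\[
E\{\bar\nu(uR_t/R_{t+s})\mid\cF_t\}=\bar\nu(s/R_t+u).
\]
So almost surely $s/R_t\in\mathcal H$, and the conditional law of $R_{t+s}/R_t$ is $\pi_{s/R_t}$. Taking $t=0$ and all rational $s$ shows that $\mathcal H$ is dense, so $\mathcal H=[0,\infty)$. Define
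\[
P_sf(r)=\int f(rv)\,\pi_{s/r}(dv)\quad(r>0),\qquad P_sf(0)=f(0).
\]
Then $E\{f(R_{t+s})\mid\cF_t\}=P_sf(R_t)$, and $P_s$ depends only on $\nu$.

\emph{Step 3: self-similarity.} Both $P_{s+s'}(r,\cdot)$ and $P_sP_{s'}(r,\cdot)$ integrate the function $\bar\nu(u/\cdot)$ to $\bar\nu\{(s+s'+u)/r\}$. They are equal by Step 1. We have $\pi_0=\delta_1$, and $\pi_h(0,\infty)=\bar\nu(h)\to0$ as $h\to\infty$. Together with weak continuity, these facts show that $P_s$ preserves $C_0[0,\infty)$ and that $P_sf\to f$ pointwise as $s\to0$. So $(P_s)$ is a Feller semigroup. It has the scaling property in (L) by construction, and is therefore the semigroup of a Lamperti process. Finally, $\Pr(\cI>s)=P_s\{1,(0,\infty)\}=\bar\nu(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Primes denote derivatives in $c$, and dots denote derivatives in $t$.

\emph{Step 1: a drift restriction.} For $y>0$, let $O_y$ be the set of $(t,x)\in[0,L\wedge y)\times\mathcal U$ for which $\ell(t,c,x)=\log(y-t)$ has a solution $c=\Gamma(t,y,x)\in J$. By Condition \ref{c5}, this set is relatively open and $\Gamma$ is $C^4$. Put $S=e^{-\Gamma}$ and $N_t=I(T\le t)$. Let $A$ be the compensator of $N$, and let $B$ be the finite variation part of $X$.

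Let $M_t$ be the right-continuous martingale $\Pr(T>y\mid\cF_t)$. For fixed $t$, \eqref{eq:dyn} holds for all $c\in J$ simultaneously, by monotonicity and continuity. Thus $M_t=S(t,y,X_t)$ whenever $t<T$ and $(t,X_t)\in O_y$. By right-continuity, this holds for all such $t$ outside one null set. Also $M_t=0$ for $T\le t<y$.

Take a rational time $r$, an integer $n$, and an open box with rational corners whose closure lies in $O_y$. On the event that $r<\sigma_n$ and $(r,X_r)$ is in the box, let $r'$ be the minimum of $\sigma_n$ and the next exit time of $(t,X_t)$ from the box. On $[r,r']$ we have $M_t=(1-N_t)S(t,y,X_t)$, and the second factor is a continuous semimartingale. The predictable finite variation part of $M$ vanishes, so It\^o's formula gives
\[
\partial_tS\,dt+\nabla S^TdB+\tfrac12\operatorname{tr}(\nabla^2S\,d\langle X\rangle)-S\,dA=0\qquad\text{on }(r,r'] .
\]
The countably many intervals $(r,r')$ cover $\{0<t<T:(t,X_t)\in O_y\}$. Let $\gamma$, $\Sigma$ and $\lambda$ be the pathwise time derivatives of $B$, $\langle X\rangle$ and $A$. They exist for almost every $t<T$ and do not depend on $y$. Using rational $y$ and then continuity, we find that almost surely, for almost every $t<T\wedge L$,
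\begin{equation}\label{a10}
\partial_tS+\gamma^T\nabla S+\tfrac12\operatorname{tr}(\Sigma\nabla^2S)-\lambda S=0\quad\text{at }y=t+e^{\ell(t,c,x)},\ \text{for all }c\in J,
\end{equation}
with $x=X_t$.

Let $E$ be the set of $(t,x)$ for which \eqref{a10} holds for some vector $\gamma$, symmetric matrix $\Sigma$ and number $\lambda$. It is the projection of a $\sigma$-compact set, so it is measurable. By Fubini's theorem and Condition \ref{c4}, its section $E_t$ has positive Lebesgue measure for almost every $t$.

\emph{Step 2: proof of (a).} Implicit differentiation gives
\[
\partial_t\Gamma=-\frac{e^{-\ell}+\dot\ell}{\ell'},\qquad \nabla\Gamma=-\frac{b}{\ell'},\qquad \nabla^2\Gamma=\frac1{\ell'}\left(\frac{bb^T}{\ell'}\right)'.
\]
Multiplying \eqref{a10} by $\ell'/S$, we get
\begin{equation}\label{a11}
e^{-\ell}+\dot\ell=\lambda\ell'-\gamma^Tb+\frac12\sum_{j,k}\Sigma_{jk}\left\{\left(\frac{b_jb_k}{\ell'}\right)'-\frac{b_jb_k}{\ell'}\right\}.
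\end{equation}
Fix $t$ with $E_t$ of positive measure. The right side is a linear combination of $n=1+p+p^2$ functions $r_k(c,x)$, each rational in $x$. Its coefficients may depend on $x$ but not on $c$.

If $b(t,\cdot)$ is not constant, choose $c_0,\ldots,c_n\in J$ at which it takes distinct nonzero values. The $n+1$ vectors $\{r_k(c_i,\cdot)\}_{k\le n}$ are linearly dependent over the field of rational functions. So there are polynomials $P_i$, not all zero, with $\sum_iP_i(x)r_k(c_i,x)=0$ for every $k$. By \eqref{a11},
\[
\sum_{i=0}^nP_i(x)\big\{e^{-a(t,c_i)-x^Tb(t,c_i)}+\dot\ell(t,c_i,x)\big\}=0\qquad\text{for }x\in E_t .
\]
This contradicts (E). Hence $b(t,\cdot)$ is constant for almost every $t$, and for every $t$ by continuity.

\emph{Step 3: the error distribution does not depend on time.} Under the assumptions of (b), put $\eta(t,x)=\ell(t,1,x)$ and define $\Psi$ by $\Psi\{t,e^{a(t,c)-a(t,1)}\}=e^{-c}$. Then $\Psi$ is $C^4$ on $[0,\infty)\times(0,\infty)$. It decreases strictly from $1$ to $0$ in its second argument $u$, and $\Psi(t,1)=e^{-1}$. Also $S=\Psi\{t,(y-t)e^{-\eta(t,x)}\}$.

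Let $\Theta=u\,\partial_u$. No nonzero polynomial in $\Theta$ annihilates $\Psi(t,\cdot)$. Otherwise $\Psi(t,e^v)$ would be a bounded exponential polynomial on $\R$, hence a trigonometric polynomial, which cannot be strictly monotone.

For $x\in E_t$, equation \eqref{a10} says that
\[
\dot\Psi-e^{-\eta(t,x)}\partial_u\Psi\in\operatorname{span}\{\Psi,\Theta\Psi,\Theta^2\Psi\}
\]
as a function of $u$. Since $b(t)\ne0$, the function $\eta(t,\cdot)$ takes at least two values on a set of positive measure. So for almost every $t$ there are polynomials $P_t$ and $Q_t$ of degree at most two with
\begin{equation}\label{a12}
\partial_u\Psi=P_t(\Theta)\Psi,\qquad \dot\Psi=Q_t(\Theta)\Psi .
\end{equation}
The three spanning functions are linearly independent for every $t$. Near any given $t$, Cramer's rule at three suitable values of $u$ therefore expresses the coefficients as $C^1$ functions of $t$. By continuity, \eqref{a12} holds for all $t$. Clearly $P_t\ne0$.

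Differentiate the first equation in $t$ and use $\partial_uQ_t(\Theta)=Q_t(\Theta+1)\partial_u$. This gives
\[
\big[\{Q_t(\Theta+1)-Q_t(\Theta)\}P_t(\Theta)-\dot P_t(\Theta)\big]\Psi=0 .
\]
The polynomial in square brackets must vanish, so for all real $\theta$,
\[
P_t(\theta)=P_0(\theta)\exp\int_0^t\{Q_s(\theta+1)-Q_s(\theta)\}\,ds .
\]
The exponent is affine in $\theta$, and both $P_t$ and $P_0$ are nonzero polynomials. Its slope in $\theta$ is therefore zero for every $t$, which means that $Q_t$ has no quadratic term. The second equation in \eqref{a12} is then a transport equation, with solution $\Psi(t,u)=k_0(t)\Psi\{0,k_1(t)u\}$. The conditions $\Psi(t,0+)=1$ and $\Psi(t,1)=e^{-1}$ force $k_0=k_1=1$.

\emph{Step 4: conclusion.} Statement (i) of Theorem \ref{t3} now holds with $\bar\nu=\Psi(0,\cdot)$, so $R$ is a Lamperti process. It is continuous before $T$. Hence $\xi$ has no jumps before it is killed, and $\xi_s=\sigma W_s+\mu s$. Since $T$ is finite, $\kappa>0$ or $\mu<0$. For $\sigma>0$, \eqref{eq:yor} is the identity of Dufresne (1990) and Yor (1992). For $\sigma=0$, the variable $\cI=\int_0^\zeta e^{\mu s}ds$ is finite with unbounded support only if $\kappa>0$ and $\mu\ge0$. It is exponential if $\mu=0$, and has survival function $(1+\mu u)^{-\kappa/\mu}$ if $\mu>0$. The converse follows from Theorem \ref{t3}.
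\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
We suppress $\mathbf x$. Model \eqref{eq:free} says that, given $T_{\min}>t$, the time $T_j$ has density
\[
f_j(y\,|\,t)=e^{-c}/\partial_cq_j(t,c)\qquad\text{at }y=t+q_j(t,c).
\]
By Condition \ref{c6}, this function is positive and $C^1$ on $\{0\le t\le L,\ y\ge t\}$. Put $h_j(t)=f_j(t\,|\,t)=\rho_j(t,0)$ and $h=\sum_jh_j$. With $y$ fixed we have $\partial c/\partial t=-\rho_j$, and so $\partial_t\log f_j=\rho_j-\partial_c\rho_j$. Thus \eqref{eq:crit} is equivalent to
\begin{equation}\label{a13}
\partial_tf_j(y\,|\,t)\le h(t)f_j(y\,|\,t).
\end{equation}

\emph{Necessity.} Let $H(t)=\Pr(T_{\min}>t)$ and $t<t'\le L$. Since $\{T_{\min}>t'\}\subset\{T_{\min}>t\}$, we have $H(t')f_j(y\,|\,t')\le H(t)f_j(y\,|\,t)$ for $y>t'$. The union bound gives
\[
\frac{H(t')}{H(t)}\ge1-\sum_k\int_t^{t'}f_k(y\,|\,t)\,dy=1-h(t)(t'-t)+o(t'-t).
\]
Letting $t'\downarrow t$ yields \eqref{a13} for $t<L$ and $y>t$. The boundary cases follow by continuity.

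\emph{Sufficiency.} Put $H(t)=\exp(-\int_0^th)$ and $r_j(s,y)=-\partial_s\{H(s)f_j(y\,|\,s)\}$. By \eqref{a13}, $r_j\ge0$. For $t\le L$ and $y>t$, the fundamental theorem of calculus gives
\begin{equation}\label{a14}
H(t)f_j(y\,|\,t)=H(y)h_j(y)I(y\le L)+\int_t^{y\wedge L}r_j(s,y)\,ds+H(L)f_j(y\,|\,L)I(y>L).
\end{equation}
Integrate over $y>t$, apply Tonelli's theorem and differentiate in $t$. This shows that
\[
\int_s^\infty r_j(s,y)\,dy=H(s)\{h(s)-h_j(s)\}\qquad\text{for almost every }s\le L .
\]

Construct the cluster as follows. For $s\le L$, with probability $H(s)h_k(s)\,ds$ the first failure occurs in $ds$ and belongs to member $k$. Given this, draw the times $T_j$, $j\ne k$, independently from the densities $r_j(s,\cdot)/[H(s)\{h(s)-h_j(s)\}]$ on $(s,\infty)$. With the remaining probability $H(L)$, draw all $T_j$ independently from $f_j(\cdot\,|\,L)$.

Then $\Pr(T_{\min}>t)=H(t)$ for $t\le L$. On $\{T_{\min}>t\}$, either $j$ fails first by time $L$, or another member fails first by time $L$, or no member fails by time $L$. The corresponding subdensities of $T_j$ are the three terms on the right of \eqref{a14}. Their sum is $H(t)f_j(y\,|\,t)$, which proves \eqref{eq:free}.
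\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
As $\epsilon\to0$, we have $\partial_cq_j\to e^{x_j^T\beta_j}$, $\rho_j\to e^{-x_j^T\beta_j}$ and $\partial_c\rho_j\to0$, uniformly in $(\mathbf x,t,c)$. So Condition \ref{c6} holds for small $|\epsilon|$. The right side of \eqref{eq:crit} minus the left side converges uniformly to $\sum_{k\ne j}e^{-x_k^T\beta_k}$, which is bounded away from zero when $m\ge2$. This proves (a).

In (b), \eqref{eq:crit} reads $\rho-\partial_c\rho\le m\rho(t,0)$. The function $\rho-\partial_c\rho$ is continuous and equals $e^{-x^T\beta}$ for all large $c$, so it is bounded. The function $\rho(t,0)$ is continuous and positive on a compact set. Hence $m^*$ is finite.
\end{proof}

\end{document}
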